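# Backward stochastic PDEs with VMO coefficients in $C^{1,\alpha}$ domains: a sharp $L^p$ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Tang proved $H^2$ solvability of the Cauchy–Dirichlet problem for super-parabolic backward stochastic PDEs in $C^2$ domains, with uniformly continuous leading coefficients. We prove $W^{2,p}$ solvability for every $1<p\le2$ in $C^{1,\alpha}$ domains with $\alpha>1-1/p$. Both leading coefficients need only be measurable in $(\omega,t)$ and of small mean oscillation in $x$. Counterexamples show that the ranges of $p$ and $\alpha$ are sharp.

## 1. Introduction

We study the following problem in $D\subset\mathbb R^d$ for an adapted pair $(u,q)$:
$$
\begin{gathered}
du=-\big(a^{ij}u_{ij}+\sigma^{ik}q^k_i+b^iu_i+cu+\nu^kq^k+f\big)dt+q^k\,dW^k_t,\\
u|_{\partial D}=0,\qquad u(T)=\phi .
\end{gathered}\tag{1.1}
$$
Subscripts on $u,q$ denote spatial derivatives, and repeated indices are summed.

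### Previous results

Du and Tang [6] proved that (1.1) has a unique solution with $u\in L^2(\Omega\times(0,T);H^2\cap H^1_0)$ and $q\in L^2(\Omega\times(0,T);H^1_0)$. They assume that $D$ is uniformly $C^2$, that $a,\sigma$ are uniformly continuous in $x$, and that $b,c,\nu$ are bounded. To my knowledge this is still the best result on unweighted strong solutions of the Dirichlet problem. A weighted $L^2$ theory in smooth domains is in [7].

Without a boundary, Du, Qiu and Tang [5] obtained the $L^p$ theory for $1<p\le2$ with uniformly continuous $a,\sigma$. Meng and Zhang [15] treat equations with jumps in $L^2(\mathbb R^d)$. Li, Tang and Ye [13] prove Schauder estimates on the torus for $a\in C^\beta$ and $\sigma\in C^{1+\beta}$.

For forward SPDEs, Krylov's theory [10] allows $a$, but not $\sigma$, to be VMO. The unweighted forward $W^{2,p}$ theory [4] requires $\sigma$ to be tangential on $\partial D$. For deterministic equations, see [9] for VMO coefficients and [14] for $W^{2,p}$ theory in domains rougher than $C^2$.

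### Setting

Let $W$ be a $d_1$-dimensional Wiener process. Let $(\mathcal F_t)_{t\ge0}$ be the augmented filtration generated by $W$ and an independent, possibly trivial, initial $\sigma$-field. All coefficients are predictable random fields.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times(0,T)\times O)$ and $\mathbb L^p(O)$ for its predictable subspace. Norms in $x$ alone have single bars, as in $|\cdot|_{H^n}$.

For $\kappa\in(0,1]$, let $\mathcal A_\kappa$ be the set of pairs $A=(a,\sigma)$ such that $a$ is symmetric, both matrices have operator norm at most $1/\kappa$, and
$$
\mathcal Q_A(\xi,\eta):=2a\xi\cdot\xi+2\xi\cdot\sigma\eta+|\eta|^2\ge\kappa(|\xi|^2+|\eta|^2).
$$
Up to the value of $\kappa$, this is the usual super-parabolicity condition $2a-\sigma\sigma^*\ge\kappa I$. The set $\mathcal A_\kappa$ is convex and contains $A_0=(I,0)$.

Put $\rho=\min\{1,\operatorname{dist}(\cdot,\partial D)\}$. Our assumptions involve constants $K,R_0,\alpha,\varepsilon$.

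**(D)** $D$ is open, possibly unbounded or equal to $\mathbb R^d$. Each boundary point is the origin of Cartesian coordinates in which $D\cap B_{R_0}=\{x_d>h(x')\}\cap B_{R_0}$, where $h(0)=0$, $\nabla h(0)=0$ and $[\nabla h]_{C^\alpha}\le K$.

**(A)** $A=(a,\sigma)$ takes values in $\mathcal A_\kappa$. For all $(\omega,t)$ and all sets $E=D\cap B_r(x)$ with $x\in\overline D$ and $r\le R_0$,
$$
\frac1{|E|}\int_E|A-A_E|\,dy\le\varepsilon,\qquad A_E:=\frac1{|E|}\int_EA\,dy .
$$

**(L)** $|b|+|\nu|\le K\rho^{\alpha-1}$ and $|c|\le K\rho^{\alpha-2}$.

Let $\mathcal T^p$ be the usual trace space, with its quotient norm. It consists of the values $\Theta(0)$ of functions
$$
\Theta\in W^{1,p}(0,1;L^p(D))\cap L^p(0,1;W^{2,p}\cap W^{1,p}_0(D)),\qquad\Theta(1)=0 .\tag{1.2}
$$

A *strong $L^p$ solution* is a predictable pair
$$
u\in L^p(\Omega\times(0,T);W^{2,p}\cap W_0^{1,p}),\qquad q\in L^p(\Omega\times(0,T);W_0^{1,p})\cap L^p(\Omega\times D;L^2(0,T))
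$$
that satisfies the integrated form of (1.1) for almost every $x$.

### New results

**Theorem 1.** Let $1<p\le2$ and $1-1/p<\alpha\le1$. There is $\varepsilon_0=\varepsilon_0(d,d_1,p,\kappa)>0$ with the following property. If (D), (A), (L) hold with $\varepsilon\le\varepsilon_0$, then for all $f\in\mathbb L^p(D)$ and $\phi\in L^p(\Omega,\mathcal F_T;\mathcal T^p)$, problem (1.1) has a unique strong $L^p$ solution, and
$$
\mathbb E\int_0^T\big(|u|_{W^{2,p}}^p+|q|^p_{W^{1,p}}\big)dt+\mathbb E\sup_{t\le T}|u(t)|^p_{L^p}\le C\big(\|f\|_p^p+\mathbb E|\phi|^p_{\mathcal T^p}\big).\tag{1.3}
$$
Here $C=C(d,d_1,p,\kappa,\alpha,K,R_0,T)$. Moreover, $W_0^{1,p}(D)\subset\mathcal T^p$ continuously. If $p=2$, then $u\in C([0,T];H_0^1)$ a.s., and $\mathbb E\sup_t|u(t)|_{H^1}^2$ obeys the same bound.

**Theorem 2 (sharpness).** Let $A=A_0$, $b=c=\nu=0$ and $\phi=0$.

1. In every bounded smooth domain there is a bounded $f$, smooth in $x$, for which no strong $L^p$ solution exists for any $p>2$.
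2. For $1<p\le2$ and $\alpha=1-1/p$, there are a bounded $C^{1,\alpha}$ domain in $\mathbb R^2$ and a bounded $f$ for which no strong $L^p$ solution exists.

If $a,\sigma$ are VMO in $x$ uniformly in $(\omega,t)$, then (A) holds for any $\varepsilon$ after decreasing $R_0$. Thus Theorem 1 improves the theorem of [6] in four ways:

- Both $a$ and $\sigma$ may be discontinuous. This appears to be new even for $D=\mathbb R^d$ and $p=2$.
- All $p\in(1,2]$ are covered. For $p<2$ this appears to be new even for smooth coefficients in a smooth bounded domain.
- The boundary need only be $C^{1,\alpha}$ with $\alpha>1-1/p$.
- The lower-order coefficients may blow up at the boundary.

### Method

The $L^2$ estimate comes from the classical device of testing with $\Delta u$. The error terms are Jacobians multiplied by entries of $A$, so the div–curl theorem [3] controls them (§3).

For $p<2$ in $\mathbb R^d$, we estimate the dual forward equation by a stopping-time version of the approximation and level-set arguments of Caffarelli–Peral [2] and Acerbi–Mingione [1] (§4). The use of duality follows [5].

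In the half-space, we interpolate between an $L^2$ estimate with a negative power weight and an $L^r$ estimate, $r$ near $1$, with a positive power weight. The weights cancel (§5). The first estimate uses an idea of Stein [16]. The second combines Itô's formula with Hardy's inequality, in the spirit of [11].

## 2. Preliminaries

Let $1<p\le2$, and let $O$ be $\mathbb R^d$ or a uniformly Lipschitz open set, with $\rho$ defined from $O$. For $g\in\mathbb L^p(O)$, martingale representation gives a unique pair $U=(u,q)$ with $q\in L^p(\Omega\times O;L^2(0,T))$ and
$$
du=-g\,dt+q\,dW,\qquad u(T)=0
$$
for almost every $x$; see [5, §3]. The Doob and Burkholder–Davis–Gundy (BDG) inequalities give
$$
\mathbb E\int_O\Big[\sup_{t\ge s}|u|^p+\Big(\int_s^T|q|^2dt\Big)^{p/2}\Big]dx\le C\,\mathbb E\int_O\Big(\int_s^T|g|\,dt\Big)^pdx.\tag{2.1}
$$

Let $\mathcal X^p(O)$ consist of those pairs for which $u\in L^p(\Omega\times(0,T);W^{2,p}\cap W^{1,p}_0)$ and $q\in L^p(\Omega\times(0,T);W^{1,p}_0)$. Set
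$$
\mathsf DU=(\nabla^2u,\nabla q),\qquad P_AU=g-A\cdot\mathsf DU=g-a^{ij}u_{ij}-\sigma^{ik}q_i^k,
$$
$$
\|f\|_{p,\lambda}=\|e^{\lambda t}f\|_p,\qquad[U]_{p,\lambda}=\|g\|_{p,\lambda}+\|\mathsf DU\|_{p,\lambda}.
$$
For $1-1/p<\alpha\le1$, put $\mathsf L(U)=\rho^{\alpha-2}|u|+\rho^{\alpha-1}(|\nabla u|+|q|)$.

**Lemma 2.1.** For every $\delta>0$ and all sufficiently large $\lambda$,
$$
\|\mathsf L(U)\|_{p,\lambda}\le\delta[U]_{p,\lambda}\qquad\text{for all }U\in\mathcal X^p(O).
$$
In particular, $[\cdot]_{p,\lambda}$ is a complete norm on $\mathcal X^p(O)$.

*Proof.* For $0\le\gamma<1/p$, $w\in W^{1,p}$ and $u\in W^{2,p}\cap W_0^{1,p}$,
$$
\begin{aligned}
|\rho^{-\gamma}w|_{L^p}&\le\delta|\nabla w|_{L^p}+C_\delta|w|_{L^p},\\
|\rho^{-\gamma-1}u|_{L^p}+|\rho^{-\gamma}\nabla u|_{L^p}&\le\delta|\nabla^2u|_{L^p}+C_\delta|u|_{L^p}.
\end{aligned}\tag{2.2}
$$
Indeed, on vertical segments $(0,R)$ in boundary charts, we have $|u(y)|\le y\sup|u'|$ and
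$$
\int_0^ry^{-\gamma p}|w|^pdy\le Cr^{1-\gamma p}|w|^p_{W^{1,p}(0,R)}.
$$
Take $r$ small and use the usual interpolation inequality for $\nabla u$.

By (2.2) with $\gamma=1-\alpha$, it suffices to show that $\|(u,q)\|_{p,\lambda}\le C\lambda^{-1/2}\|g\|_{p,\lambda}$ for $\lambda\ge1$. Let $t_j=(j/\lambda)\wedge T$. Since $p\le2$, Hölder's inequality and (2.1) give
$$
\mathbb E\int_{t_j}^{t_{j+1}}\!\!\int_O|(u,q)|^p\le C\lambda^{p/2-1}\,\mathbb E\int_O\Big(\int_{t_j}^T|g|\Big)^p\le C\lambda^{-p/2}\,\mathbb E\int_{t_j}^T\!\!\int_Oe^{p\lambda(t-t_j)/2}|g|^p.
$$
Multiply by $e^{p\lambda t_j}$ and sum over $j$. ∎

We shall often use the following identity, valid for $\zeta\in C_b^2(\mathbb R^d)$:
$$
P_A(\zeta U)-\zeta P_AU=-(2a^{ij}u_j+\sigma^{ik}q^k)\partial_i\zeta-a^{ij}u\,\partial_{ij}\zeta .\tag{2.3}
$$

**Convention for §§3–5.** The field $A$ is defined on all of $\mathbb R^d$, takes values in $\mathcal A_\kappa$, and satisfies $[A(\omega,t,\cdot)]_{BMO}\le\varepsilon$. The number $\varepsilon$ is sufficiently small. Its size, and the constants in the stated estimates, depend only on $d,d_1,\kappa$ and the integrability exponents.

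## 3. The $L^2$ theory

In this section $O$ is $\mathbb R^d$ or $\mathbb R^d_+=\{x_d>0\}$.

**Lemma 3.1.** If $u\in H^2\cap H_0^1(O)$ and $q\in H_0^1(O;\mathbb R^{d_1})$, then
$$
\int_O\big[2\Delta u\,(a^{ij}u_{ij}+\sigma^{ik}q^k_i)+|\nabla q|^2\big]\ge\frac\kappa2\int_O\big(|\nabla^2u|^2+|\nabla q|^2\big).
$$

*Proof.* Put $J_{li}(v,w)=\partial_lv\,\partial_iw-\partial_iv\,\partial_lw$. By [3] and Hardy space–BMO duality,
$$
\Big|\int\beta\,J_{li}(v,w)\Big|\le C[\beta]_{BMO}|\nabla v|_{L^2}|\nabla w|_{L^2}\tag{3.1}
$$
for bounded $\beta$ and $v,w\in H^1(\mathbb R^d)$. This also holds on $\mathbb R^d_+$ if one of $v,w$ has zero trace: extend that one by zero and the other evenly.

The integrand on the left of the lemma equals
$$
\sum_l\Big[\mathcal Q_A(\nabla u_l,q_l)+2a^{ij}J_{li}(u_l,u_j)+2\sigma^{ik}J_{li}(u_l,q^k)\Big].
$$
The term $J_{li}(u_l,u_j)$ vanishes if $j=l$. If $j\ne l$, one of $u_j,u_l$ is a tangential derivative and so has zero trace. Each $q^k$ has zero trace as well. Hence (3.1) applies to every Jacobian, and we get the lower bound with constant $\kappa-C\varepsilon$. ∎

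Call $f$ a *test datum* if it is bounded, predictable, and vanishes for $x$ outside a compact subset of $O$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Proposition 3.2.**

(a) $P_A:\mathcal X^2(O)\to\mathbb L^2(O)$ is an isomorphism, and $[U]_{2,\lambda}\le C\|P_AU\|_{2,\lambda}$ for all $\lambda\ge0$.

(b) If $P_AU$ is a test datum, then $\langle x\rangle^N(u,\nabla u,q,\mathsf DU)\in\mathbb L^2$ for all $N$. In particular, $U\in\mathcal X^p(O)$ for $1<p\le2$.

(c) There is $s_0=s_0(d,d_1,\kappa)>0$ such that, for $0\le s\le s_0$ and $U\in\mathcal X^2(\mathbb R^d_+)$,
$$
\|x_d^{-s}\mathsf DU\|_2\le C\|x_d^{-s}P_AU\|_2.
$$

*Proof.* (a) We use the Itô formula for the squared norm ([12]; backward form in [6, §2]) in the triple $\operatorname{dom}(\Delta_O)\subset H_0^1\subset L^2$, where $\Delta_O$ is the Dirichlet Laplacian. It gives $u\in L^2(\Omega;C([0,T];H_0^1))$ and
$$
d|\nabla u|_{L^2}^2=\big(2(\Delta u,g)+|\nabla q|_{L^2}^2\big)dt+2(\nabla u,\nabla q^k)\,dW^k.\tag{3.2}
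$$
Apply this to $e^{2\lambda t}|\nabla u|^2_{L^2}$ and take expectations. Since $u(T)=0$, Lemma 3.1 gives
$$
\tfrac\kappa2\|\mathsf DU\|_{2,\lambda}^2\le2\|\Delta u\|_{2,\lambda}\|P_AU\|_{2,\lambda}.
$$
This proves the estimate. By the method of continuity, it remains to solve the equation for $A_0$.

Let $\mathcal H$ be the predictable subspace of $L^2(\Omega\times(0,T))$. For $z>0$ and $h\in\mathcal H$, let $(y,\eta)=(R_zh,Z_zh)$ solve
$$
dy=(zy-h)dt+\eta\,dW,\qquad y(T)=0.
$$
Itô's formula gives $\|R_z\|\le1/z$ and $\|Z_z\|\le\sqrt{2/z}$. Thus $\hat u=R_{|\xi|^2}\hat f$ and $\hat q=Z_{|\xi|^2}\hat f$ solve the problem in $\mathbb R^d$. Odd reflection, which commutes with $P_{A_0}$, solves it in $\mathbb R^d_+$.

(b) The bounded weights $w_n=(\langle x\rangle^{-1}+n^{-1})^{-N}$ satisfy $|\nabla w_n|+|\nabla^2w_n|\le C_Nw_n$. By (a), (2.3) and Lemma 2.1, we have $[w_nU]_{2,\lambda}\le C\|w_nP_AU\|_{2,\lambda}$ for a large $\lambda$ independent of $n$. Let $n\to\infty$. The last assertion follows from Hölder's inequality.

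(c) On $\mathbb R^d$, the operator $S=\mathsf DP_{A_0}^{-1}$ has the operator-valued symbol
$$
\mathfrak m(\xi)=(-\xi\otimes\xi\,R_{|\xi|^2},\ i\xi\otimes Z_{|\xi|^2}).
$$
The resolvent identities give $\partial_zR_z=-R_z^2$ and $\partial_zZ_z=-Z_zR_z$. Hence $\|\partial^\beta\mathfrak m(\xi)\|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$.

The smooth dyadic truncations of $S$ converge strongly to $S$, and their kernels have norm at most $C|x|^{-d}$, uniformly. This is the standard integration by parts of [17, Ch. VI, §4], which is unchanged for operator-valued symbols.

Let $w=\max(|x_d|,\delta)^{-s}$ with $\delta>0$ and $0\le s\le1/4$. Then
$$
|w(x)/w(y)-1|\le\big||y_d/x_d|^s-1\big|.
$$
Apply Young's inequality in $x'$, substitute $y_d=\tau x_d$, and apply Minkowski's inequality. This yields
$$
\|wSh-S(wh)\|_2\le C\int_{\mathbb R}\frac{\big||\tau|^s-1\big|}{|1-\tau|\,|\tau|^{1/2}}\,d\tau\ \|wh\|_2\le Cs\|wh\|_2.\tag{3.3}
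$$
By odd reflection, (3.3) holds in the half-space too.

Now let $f=P_AU$ and $h=P_{A_0}U$. The operator $G=I-(A-A_0)\cdot S$ equals $P_AP_{A_0}^{-1}$, so by (a) its inverse on $\mathbb L^2$ has norm at most $C$. Also
$$
G(wh)=wf+(A-A_0)\cdot\big(wSh-S(wh)\big).
$$
For small $s$, (3.3) gives $\|wh\|_2\le C\|wf\|_2$. Another application gives $\|w\mathsf DU\|_2=\|wSh\|_2\le C\|wf\|_2$. Let $\delta\downarrow0$. ∎

## 4. The $L^p$ estimate in the whole space

For $F=(F_1^{ij},F_2^{ik})$, write
$$
\mathsf I(F)=\partial_{ij}F_1^{ij}\,dt-\partial_iF_2^{ik}\,dW^k.
$$
The equation dual to ours is
$$
dv=\mathsf I(Av+H).\tag{4.1}
$$

Until Corollary 4.4, assume that $A$ has bounded $x$-derivatives of all orders. Assume also that $H$ is a finite sum of bounded predictable processes times $C_c^\infty$ functions. Call an adapted process *regular* if it lies in $L^2(\Omega;C_tH^n)$ for every $n$. By the classical theory [12], [8], equation (4.1) with $v(0)=0$ has a regular solution, and this solution lies in $\mathbb L^m$ for $2\le m<\infty$. We use smoothness only qualitatively.

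**Proposition 4.1.** Let $m>2$. The solution of (4.1) with $v(0)=0$ satisfies $\|v\|_m\le C\|H\|_m$.

The proof needs two lemmas. They hold for any filtration with respect to which $W$ is a Wiener process. In both, $T'\in[2,8]$ is $\mathcal F_0$-measurable.

**Lemma 4.2.** There is $\mu=\mu(d,d_1,\kappa)\in(0,1]$ such that the following holds with $\theta(x)=(1+\mu^2|x|^2)^{-d}$ and $\vartheta\in\{\theta,\theta^2\}$. If $w$ is regular and $dw=\mathsf I(Aw+F)+h\,dt$, then
$$
\mathbb E\int_0^{T'}|\vartheta w|_{H^n}^2\le C\,\mathbb E\Big[|\vartheta w(0)|^2_{H^{n-1}}+\int_0^{T'}\big(|\vartheta F|^2_{H^n}+|\vartheta h|^2_{H^{n-2}}\big)\Big]
$$
for $n=0$. If $A$ is independent of $x$, this also holds for $n=-1$.

*Proof.* First suppose that $dw=\mathsf I(Aw)+h_1dt+h_2^kdW^k$. Put
$$
z=(1-\Delta)^{-1}w,\qquad y^k=(1-\Delta)^{-1}\big(h_2^k-\partial_i(\sigma^{ik}w)\big).
$$
Then $|y|^2_{H^1}=2(w,\sigma^{ik}\partial_iy^k)+2(h_2,y)-|y|^2_{H^1}$. So the drift of $|w|^2_{H^{-1}}$ equals
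$$
2\big(z-\Delta z,\ a^{ij}\partial_{ij}z+\sigma^{ik}\partial_iy^k\big)-|y|_{H^1}^2+2(h_1,z)+2(h_2,y).
$$
By Lemma 3.1 applied to $(z,y)$, and Young's inequality, this is at most
$$
-C^{-1}|w|^2_{L^2}+C\big(|w|^2_{H^{-1}}+|h_1|^2_{H^{-2}}+|h_2|^2_{H^{-1}}\big).
$$
Gronwall's lemma gives, for $n=0$,
$$
\mathbb E\int_0^{T'}|w|^2_{H^n}\le C\,\mathbb E\Big[|w(0)|^2_{H^{n-1}}+\int_0^{T'}\big(|h_1|^2_{H^{n-2}}+|h_2|^2_{H^{n-1}}\big)\Big].\tag{4.2}
$$
If $A$ is independent of $x$, apply this to $(1-\Delta)^{-1/2}w$ to get the case $n=-1$.

The functions $\nabla\vartheta/\vartheta$ and $\nabla^2\vartheta/\vartheta$ have $C^1_b$ norm at most $C\mu$. Therefore, by the product rule,
$$
\vartheta\,\mathsf I(Aw+F)=\mathsf I(A\vartheta w+\vartheta F)+r_1dt+r_2\,dW,
$$
where in both cases $|r_1|_{H^{n-2}}+|r_2|_{H^{n-1}}\le C\mu(|\vartheta w|_{H^n}+|\vartheta F|_{H^n})$. Apply (4.2) to $\vartheta w$ and take $\mu$ small. ∎

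Fix this $\theta$. Let $\Pi$ be the unit cube centred at $0$.

**Lemma 4.3.** Let $v$ be a regular solution of (4.1) on $[0,T']$, with $|\theta v(0)|_{H^{-1}}\le\Lambda$ a.s. for a constant $\Lambda$. Put $Q=(T'-1,T']\times\Pi$ and $\mathfrak h=\mathbb E\int_0^{T'}|\theta H|^2_{L^2}$. There is a field $\bar v$ such that, for all $1\le s<\infty$,
$$
\mathbb E\int_Q|\bar v|^s\le C_s\Lambda^s,\qquad\mathbb E\int_Q|v-\bar v|^2\le C(\varepsilon^2\Lambda^2+\mathfrak h).
$$

*Proof.* Let $\bar A(t)=(\bar a,\bar\sigma)$ be the mean of $A(t,\cdot)$ over $\Pi$. The John–Nirenberg inequality on the cubes $2^j\Pi$ gives
$$
|\theta(A-\bar A)|_{L^s}\le C_s\varepsilon,\qquad1\le s<\infty.\tag{4.3}
$$

Let $\bar v$ solve $d\bar v=\mathsf I(\bar A\bar v)$ with $\bar v(0)=v(0)$. Taking Fourier transforms shows that
$$
\bar v(t,x)=(\Gamma_t*v(0))(x-X_t),\qquad X_t=\int_0^t\bar\sigma\,dW.
$$
Here $\Gamma_t$ is the centred Gaussian density with covariance $\int_0^t(2\bar a-\bar\sigma\bar\sigma^*)$, which lies between $\kappa tI$ and $2\kappa^{-1}tI$. For $1/2\le t\le T'$ it follows that
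$$
|\bar v(t,x)|\le\Lambda\,|\theta^{-1}\Gamma_t(x-X_t-\cdot)|_{H^1}\le C\Lambda\,\theta(x)^{-1}(1+|X_t|)^{2d}.\tag{4.4}
$$
All moments of $\sup_t|X_t|$ are bounded. This proves the first estimate.

The difference $e=v-\bar v$ has $e(0)=0$ and satisfies both
$$
de=\mathsf I\big(\bar Ae+(A-\bar A)v+H\big)\quad\text{and}\quad de=\mathsf I\big(Ae+(A-\bar A)\bar v+H\big).
$$
Lemma 4.2 gives $\mathbb E\int_0^{T'}|\theta v|_{L^2}^2\le C(\Lambda^2+\mathfrak h)$. Since $H^1\subset L^{2(d+2)/d}$, (4.3) gives
$$
|\theta^2(A-\bar A)v|_{H^{-1}}\le C|\theta(A-\bar A)|_{L^{d+2}}|\theta v|_{L^2}\le C\varepsilon|\theta v|_{L^2}.
$$
Apply Lemma 4.2 with $n=-1$ to the first equation for $e$. We obtain
$$
\mathbb E\int_0^{T'}|\theta^2e|^2_{H^{-1}}\le C(\varepsilon^2\Lambda^2+\mathfrak h).\tag{4.5}
$$

Now take a smooth $\chi(t)$ that vanishes for $t\le1/2$ and equals $1$ for $t\ge1$. The second equation gives
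$$
d(\chi e)=\mathsf I\big(A\chi e+\chi(A-\bar A)\bar v+\chi H\big)+\chi'e\,dt.
$$
Apply Lemma 4.2 with $n=0$ and $\vartheta=\theta^2$. The term containing $\bar v$ is bounded by (4.3) and (4.4), and the term $\chi'e$ by (4.5). Hence $\mathbb E\int_0^{T'}|\theta^2\chi e|_{L^2}^2\le C(\varepsilon^2\Lambda^2+\mathfrak h)$. ∎

*Proof of Proposition 4.1.* By parabolic scaling, assume $T=1$. Extend $v$ and $H$ by zero outside $[0,1]$. Let $M$ be the uncentred maximal operator over products of an interval and a ball, acting for each fixed $\omega$. It is bounded on $L^s$ for $s>1$.

A dyadic cube of generation $n\ge0$ in $(0,1]\times\mathbb R^d$ has the form
$$
Q=(t_Q,t_Q+\ell^2]\times(x_Q+\ell\Pi),\qquad\ell=2^{-n}.
$$
Put $s_Q=t_Q-\ell^2$ and
$$
Y_Q(s)=|\theta(\cdot)\,v(s,x_Q+\ell\,\cdot)|_{H^{-1}}.
$$
This process is continuous and adapted for $s\le1$.

For $n\ge1$, let $\widehat Q$ be the parent of $Q$, and put
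$$
J_Q=[s_{\widehat Q},s_Q]\subset[t_Q-7\ell^2,t_Q-\ell^2].
$$
Along a decreasing chain of cubes, these time windows are consecutive. A change of variables shows that $Y_Q(s)\le CY_{\widehat Q}(s)$, because the ratio of the two weights is bounded in $C_b^1$. Define
$$
Y(t,x)=\sup_{Q\ni(t,x)}\ \max_{s\in J_Q}Y_Q(s),
$$
where the supremum is over generations $n\ge1$.

Almost surely $v$ is bounded and continuous, so $Y_Q(s_Q)\to|\theta|_{H^{-1}}|v(t,x)|$ as $Q$ shrinks to $(t,x)$. Thus $|v|\le C_0Y$.

**Step 1.** We prove that
$$
\|Y\|_m\le C(\|v\|_m+\|H\|_m).\tag{4.6}
$$
Choose a Schwartz function $\varphi$ with $\hat\varphi=1$ on $B_1$ and $\hat\varphi=0$ outside $B_2$. Put $\varphi_n=2^{nd}\varphi(2^n\cdot)$, $v^{(n)}=\varphi_n*v$ and $F=Av+H$. Let $I_n(t)$ be the dyadic interval of length $4^{-n}$ containing $t$, and set
$$
v^*(t,x)=\sup_{n\ge0}\ \sup_{s\in I_n(t)}|v^{(n)}(s,x)|.
$$
We have $dv^{(n)}=\mathsf I(\varphi_n*F)$. Comparing $v^{(n)}(s,x)$ with its mean over $I_n(t)$ gives
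$$
v^*(t,x)\le CM(|v|+|F|)(t,x)+2\sup_nN_{I_n(t)}(x),
$$
where, for $|I|=4^{-n}$,
$$
N_I(x)=\sup_{s\in I}\Big|\int_{\inf I}^s(\partial_i\varphi_n*F_2^{ik})(x)\,dW^k\Big|.
$$
The BDG and Hölder inequalities give
$$
\sum_I|I|\,\mathbb E\int N_I^m\,dx\le C\sum_n\|2^{-n}\nabla\varphi_n*F_2\|_m^m\le C\|F\|_m^m.
$$
The last inequality says that $w\mapsto(2^{-n}\nabla\varphi_n*w)_n$ is bounded from $L^m$ to $\ell^m(L^m)$. This holds for $m=2$ by Plancherel's theorem, trivially for $m=\infty$, and in between by interpolation. Hence $\|v^*\|_m\le C(\|v\|_m+\|H\|_m)$.

There is a Schwartz vector field $\Psi$ such that, with $\Psi_j=2^{jd}\Psi(2^j\cdot)$,
$$
\varphi_j-\varphi_{j-1}=2^{-j}\operatorname{div}(\Psi_j*\varphi_{j+1}).
$$
Convolution with $\Psi_j$ is bounded on $L^2(\theta^2dx)$, uniformly in $j\ge1$. Telescoping gives
$$
|\theta w|_{H^{-1}}\le C\sum_{j\ge0}2^{-j}|\theta(\varphi_j*w)|_{L^2}.\tag{4.7}
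$$

Fix $r\in(2,m)$. Let $Q\ni(t,x)$ have generation $n$, and let $s\in J_Q$ with $s>0$. Then $|v^{(n+j)}(s,\cdot)|\le v^*(t',\cdot)$ for every $t'\in I_{n+j}(s)$. This interval has length $4^{-j}\ell^2$ and lies in $[t_Q-8\ell^2,t_Q+\ell^2]$. Averaging in $t'$ gives
$$
\int\theta(y)^2|v^{(n+j)}(s,x_Q+\ell y)|^r\,dy\le C4^jM\big((v^*)^r\big)(t,x).
$$
By (4.7) and Hölder's inequality,
$$
Y\le C\sum_{j\ge0}2^{-j}4^{j/r}\,M\big((v^*)^r\big)^{1/r}.
$$
The series converges because $r>2$. Since $r<m$, (4.6) follows.

**Step 2: stopping.** Fix $\Lambda>0$. Let $\Omega_Q$ be the event that $\max_{J_Q}Y_Q\ge\Lambda$, while $\max_{J_{Q'}}Y_{Q'}<\Lambda$ for every strict ancestor $Q'$ of generation at least $1$. The sets $\Omega_Q\times Q$ are disjoint, and
$$
\{Y>\Lambda\}\subset\bigcup_Q\Omega_Q\times Q\subset\{Y\ge\Lambda\}.\tag{4.8}
$$

On $\Omega_Q$, let $\tau_Q$ be the first $s\in J_Q$ with $Y_Q(s)\ge\Lambda$. Off $\Omega_Q$, let $\tau_Q=\infty$. The windows of the ancestors end no later than $J_Q$ begins, so $\tau_Q$ is a stopping time. It is positive, since $v=0$ for $t\le0$.

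On $\Omega_Q$ we have $Y_Q(\tau_Q)\le C\Lambda$. If $\tau_Q>s_{\widehat Q}$, this follows from continuity. If $\tau_Q=s_{\widehat Q}$, then $Q$ has generation at least $2$, and $Y_Q(\tau_Q)\le CY_{\widehat Q}(s_{\widehat Q})<C\Lambda$.

When $\mathbb P(\Omega_Q)>0$, apply Lemma 4.3 under $\mathbb P(\cdot\mid\Omega_Q)$ to $v(\tau_Q+\ell^2t,x_Q+\ell y)$. The Wiener process is $\ell^{-1}(W_{\tau_Q+\ell^2t}-W_{\tau_Q})$, and $T'=(t_Q+\ell^2-\tau_Q)/\ell^2\in[2,8]$. Scaling back gives a field $\bar v_Q$ with
$$
\mathbb E\,1_{\Omega_Q}\int_Q|\bar v_Q|^{m+1}\le C\Lambda^{m+1}\mathbb P(\Omega_Q)|Q|,
$$
$$
\mathbb E\,1_{\Omega_Q}\int_Q|v-\bar v_Q|^2\le C\,\mathbb E\,1_{\Omega_Q}\int_Q\big(\varepsilon^2\Lambda^2+M(|H|^2)\big).
$$

**Step 3: summation.** Let $B\ge C_0$. On the set $\{|v|>B\Lambda\}$ we have $Y>\Lambda$ and
$$
|v|^2\le4|v-\bar v_Q|^2+C(B\Lambda)^{1-m}|\bar v_Q|^{m+1}.
$$
Summing over $Q$ and using (4.8),
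$$
\mathbb E\int_{\{|v|>B\Lambda\}}|v|^2\le C\,\mathbb E\int_{\{Y\ge\Lambda\}}\big[(\varepsilon^2+B^{1-m})\Lambda^2+M(|H|^2)\big].
$$
Multiply by $\Lambda^{m-3}$ and integrate over $\Lambda>0$. This gives
$$
\|v\|_m^m\le C(\varepsilon^2B^{m-2}+B^{-1})\|Y\|_m^m+CB^{m-2}\|Y\|_m^{m-2}\|H\|_m^2 .
$$
Insert (4.6). Choose $B$ large and then $\varepsilon$ small. Since $\|v\|_m<\infty$, Young's inequality finishes the proof. ∎

**Corollary 4.4.** Let $1<p<2$. Without any smoothness assumption on $A$, every $U\in\mathcal X^2\cap\mathcal X^p(\mathbb R^d)$ satisfies $\|\mathsf DU\|_p\le C\|P_AU\|_p$.

*Proof.* Suppose first that $A$ is smooth. Let $v,H$ be as in Proposition 4.1, with $m=p/(p-1)$. Itô's product formula and $u(T)=v(0)=0$ give
$$
\mathbb E\iint\mathsf DU\cdot H=\mathbb E\iint v\,P_AU.
$$
The admissible $H$ are dense in $\mathbb L^m$, so the estimate follows.

In general, mollify $A$ in $x$. This preserves $\mathcal A_\kappa$ and the BMO bound. Then pass to the limit by dominated convergence. ∎

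## 5. The $L^p$ estimate in the half-space

**Lemma 5.1.** Let $1<r<2$ and $U\in\mathcal X^2(\mathbb R^d_+)$, and suppose that $f=P_AU$ is a test datum. Then
$$
\|x_d^{2-2/r}\mathsf DU\|_r\le C\|x_d^{2-2/r}f\|_r.
$$

*Proof.* Denote the two norms by $X$ and $F$ respectively, and put
$$
Z^r=\mathbb E\iint x_d^{r-2}\big(|u/x_d|^r+|\nabla u|^r+|q|^r\big).
$$

*Finiteness of $Z$.* Let $w$ be $u/x_d$, $\nabla u$ or $q$. Use Proposition 3.2(b), and (2.2) with exponent $2$ and $\gamma=1-r/2$. They show that $\mathbb E\iint x_d^{r-2}\langle x\rangle^{N}|w|^2<\infty$ for all $N$. Since $r-2>-1$, Hölder's inequality gives $Z<\infty$.

*Interior estimate.* Take $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. Apply Corollary 4.4 and (2.3) to $\zeta(2^jx_d)U$. Multiply the $r$-th powers by $2^{-j(2r-2)}$ and sum over $j\in\mathbb Z$. This gives
$$
X\le C(F+Z).\tag{5.1}
$$

*Hardy's inequality.* Put
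$$
\mathcal E=\mathbb E\iint|u|^{r-2}(|\nabla u|^2+|q|^2),
$$
with the conventions $0^{r-2}=\infty$ and $\infty\cdot0=0$. From $|u|^r\le r\int_0^{x_d}|u|^{r-1}|\partial_du|$, Fubini's theorem and the Cauchy–Schwarz inequality,
$$
\mathbb E\iint\frac{|u|^r}{x_d^2}\le r\,\mathbb E\iint\frac{|u|^{r-1}|\partial_du|}{x_d}\le r\,\mathcal E^{1/2}\Big(\mathbb E\iint\frac{|u|^r}{x_d^2}\Big)^{1/2}.
$$
Young's inequality gives $x_d^{r-2}|w|^r\le|u|^{r-2}|w|^2+x_d^{-2}|u|^r$. Hence
$$
Z^r\le C\mathcal E.\tag{5.2}
$$

*Regularized coefficients.* Let $\psi$ be a smooth probability density supported in $B_{1/2}$, and set
$$
\tilde A(x)=\int A(x+x_dz)\psi(z)\,dz.
$$
Then $\tilde A\in\mathcal A_\kappa$ and $|\nabla\tilde A|\le C\varepsilon/x_d$.

Let $E$ be a cube of side $\ell$ on which $\ell\le x_d\le2\ell$. On $E$ we have $|\tilde A-A_E|\le C\varepsilon$. With $r'=r/(r-1)$, the Hölder, John–Nirenberg and Sobolev inequalities give
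$$
\int_E|A-\tilde A|^{r'}|u|^r\le C\varepsilon^{r'}\int_E\big(|u|^r+\ell^r|\nabla u|^r\big).
$$
Summing over a Whitney decomposition,
$$
\mathbb E\iint x_d^{-2}|A-\tilde A|^{r'}|u|^r\le C\varepsilon^{r'}Z^r.\tag{5.3}
$$

*Energy estimate.* Let $\beta(y)=(y^2+\delta^2)^{r/2}-\delta^r$. Then
$$
|\beta'(y)|\le r|y|^{r-1},\qquad r(r-1)(y^2+\delta^2)^{r/2-1}\le\beta''(y)\le C_\delta.
$$
Itô's formula, for almost every fixed $x$, gives
$$
\tfrac12\mathbb E\iint\beta''(u)|q|^2\le\mathbb E\iint\beta'(u)\big(\tilde A\cdot\mathsf DU+(A-\tilde A)\cdot\mathsf DU+f\big).
$$
Integrate the first term on the right by parts. This is allowed because $\beta'(u)\tilde A\in H_0^1$, by Hardy's inequality. We obtain
$$
\mathbb E\iint\beta''(u)\mathcal Q_{\tilde A}(\nabla u,q)\le C\,\mathbb E\iint|u|^{r-1}\Big(|f|+|A-\tilde A||\mathsf DU|+\frac\varepsilon{x_d}(|\nabla u|+|q|)\Big).
$$
By Hölder's inequality and (5.3), the right side is at most $CZ^{r-1}(F+\varepsilon X+\varepsilon Z)$. Letting $\delta\downarrow0$ gives the same bound for $\mathcal E$.

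By (5.2), $Z\le C(F+\varepsilon X+\varepsilon Z)$. Together with (5.1), this yields $X+Z\le CF$ for small $\varepsilon$. ∎

**Proposition 5.2.** Let $1<p\le2$, and let $O$ be $\mathbb R^d$ or $\mathbb R^d_+$. Then $P_A:\mathcal X^p(O)\to\mathbb L^p(O)$ is an isomorphism, and
$$
[U]_{p,\lambda}\le C\|P_AU\|_{p,\lambda}\qquad\text{for all }\lambda\ge0.
$$

*Proof.* By Proposition 3.2 we may assume $p<2$. We first show that, for a test datum $f$, the solution $U\in\mathcal X^2$ satisfies
$$
\|\mathsf DU\|_p\le C\|f\|_p.\tag{5.4}
$$
In $\mathbb R^d$ this follows from Proposition 3.2(b) and Corollary 4.4.

In $\mathbb R^d_+$, for $r\in(1,p)$, define $\eta\in(0,1)$ and $s>0$ by
$$
\frac1p=\frac{1-\eta}2+\frac\eta r,\qquad(1-\eta)s=\eta\Big(2-\frac2r\Big).
$$
As $r\downarrow1$, we have $\eta\to2/p-1<1$, and hence $s\to0$. Fix $r$ so that $s\le s_0$.

By Proposition 3.2(c) and Lemma 5.1, the linear map $f\mapsto\mathsf DU$ on test data is bounded for both norms $\|x_d^{-s}\cdot\|_2$ and $\|x_d^{2-2/r}\cdot\|_r$. By the Stein–Weiss theorem [18], it is bounded for the $L^p$ norm with weight
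$$
(x_d^{-s})^{1-\eta}(x_d^{2-2/r})^\eta=1.
$$
This proves (5.4). Since test data are dense, $P_A$ has a right inverse $\mathbb L^p\to\mathcal X^p$ of norm at most $C$.

Suppose that $P_{A_0}U=0$ on $(t_0,T)$. For $t\ge t_0$ and $E\in\mathcal F_t$, the function $\mathbb E[1_Eu]$ solves the deterministic backward heat equation on $(t,T)$ with zero data, so it vanishes. Hence $U=0$ on $(t_0,T)$. Thus $P_{A_0}$ is invertible, and its inverse is *causal*: the solution on $(t_0,T)$ depends only on the datum there.

By a Neumann series, invertibility and causality persist when the coefficients change by at most $1/(2C)$ in $L^\infty$. Each new inverse coincides with the right inverse above, so it again has norm at most $C$. Finitely many steps along the segment from $A_0$ to $A$ show that $P_A$ has a causal inverse.

Consequently, for every $t_0\in[0,T)$,
$$
\mathbb E\int_{t_0}^T\!\!\int_O\big(|g|^p+|\mathsf DU|^p\big)\le C\,\mathbb E\int_{t_0}^T\!\!\int_O|P_AU|^p.
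$$
The weighted estimate follows from $e^{p\lambda t}=1+\int_0^tp\lambda e^{p\lambda t_0}dt_0$. ∎

## 6. Proof of Theorem 1

**Step 1: extending coefficients.** Suppose that $A^\flat:B_{4R}\to\mathcal A_\kappa$ has mean oscillation at most $\varepsilon'$ on all sub-balls. Take a cutoff $0\le\chi\le1$ equal to $1$ on $B_{2R}$, supported in $B_{3R}$, with $|\nabla\chi|\le C/R$. Put
$$
A^\sharp=\chi A^\flat+(1-\chi)A^\flat_{B_{4R}}.
$$
This field takes values in $\mathcal A_\kappa$, and $[A^\sharp]_{BMO(\mathbb R^d)}\le C(d)\varepsilon'$. Indeed, on a ball of radius $r\le R/4$ meeting $B_{3R}$, its mean oscillation is at most $C\varepsilon'(1+\frac rR\log\frac Rr)$. On larger balls, compare it with the constant $A^\flat_{B_{4R}}$.

**Step 2: boundary models.** Fix a chart from (D) and a small $R\le R_0/8$. Multiply $h$ by a cutoff at scale $R$ to obtain $\tilde h$ with
$$
\tilde h=h\ \text{ on }|x'|\le8R,\qquad|\nabla\tilde h|\le CR^\alpha,\qquad[\nabla\tilde h]_{C^\alpha}\le C.
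$$
With a mollifier $\psi$ on $\mathbb R^{d-1}$, define the usual regularized flattening map
$$
\Phi(y)=\Big(y',\ y_d+\int\tilde h(y'-y_dz)\psi(z)\,dz\Big).
$$
It satisfies $|\nabla\Phi-I|\le CR^\alpha$ and $|\nabla^2\Phi|\le Cy_d^{\alpha-1}$.

For small $R$, the map $\Phi$ is a bijection from $\mathbb R^d_+$ onto $O_*=\{x_d>\tilde h(x')\}$, and both $\Phi$ and $\Phi^{-1}$ are $2$-Lipschitz. Since $1-\alpha<1/p$, the chain rule and (2.2) show that $U\mapsto\tilde U=U\circ\Phi$ is an isomorphism from $\mathcal X^p(O_*)$ onto $\mathcal X^p(\mathbb R^d_+)$.

By (A), the field $A^\flat(y)=A(\Phi(y',|y_d|))$ satisfies the hypothesis of Step 1 with $\varepsilon'=C(d)\varepsilon$. Fix $\varepsilon_0$ so that Proposition 5.2 applies to $A^\sharp$.

The field $A_*=A^\sharp\circ\Phi^{-1}$ equals $A$ on $D\cap B_R$. The chain rule gives
$$
\big|(P_{A_*}U)\circ\Phi-P_{A^\sharp}\tilde U\big|\le CR^\alpha|\mathsf D\tilde U|+C\,\mathsf L(\tilde U).
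$$
Fix $R$ small, and then take $\lambda$ large. By Proposition 5.2 and Lemma 2.1, $P_{A_*}$ is an isomorphism with
$$
[U]_{p,\lambda}\le C\|P_{A_*}U\|_{p,\lambda},\tag{6.1}
$$
uniformly in the chart and in large $\lambda$.

**Step 3: patching.** Cover $D$, with bounded overlap, by balls $B^j$ of radius comparable to $R$. Choose them so that each is either a boundary ball $B_R$ as in Step 2 or has its quadruple inside $D$. Choose also $\zeta_j\in C_c^\infty(B^j)$, uniformly bounded in $C^2$, with $\sum_j\zeta_j^2=1$ on $D$.

Each ball has a model operator $P_j$ that agrees with $P_A$ on $D\cap B^j$ and satisfies (6.1). For interior balls, this follows from Step 1 and Proposition 5.2 in $\mathbb R^d$. Let
$$
\mathcal PU=P_AU-b^iu_i-cu-\nu^kq^k.
$$

Apply (6.1) to $\zeta_jU$ and sum the $p$-th powers. By (2.3) and (L),
$$
[U]_{p,\lambda}\le C\|\mathcal PU\|_{p,\lambda}+C\|\mathsf L(U)\|_{p,\lambda}.
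$$
For large $\lambda$, Lemma 2.1 absorbs the last term. This gives the a priori estimate and uniqueness.

For existence, put $U_j=P_j^{-1}(\zeta_jf)$ and $\mathcal Sf=\sum_j\zeta_jU_j$. By (2.3), (L) and Lemma 2.1, for any $\delta>0$ and large $\lambda$,
$$
\|\mathcal P\mathcal Sf-f\|_{p,\lambda}^p\le C\sum_j\|\mathsf L(U_j)\|^p_{p,\lambda}+C\|\mathsf L(\mathcal Sf)\|^p_{p,\lambda}\le C\delta^p\|f\|^p_{p,\lambda}.
$$
So $\mathcal P\mathcal S$ is invertible and $\mathcal P$ is onto. With (2.1), this proves existence and (1.3) when $\phi=0$.

**Step 4: terminal data.** A quotient map between Banach spaces induces a quotient map between their Bochner $L^p$ spaces. Hence there is an $\mathcal F_T$-measurable $\Theta$ in the space (1.2) with $\Theta(0)=\phi$ and $\mathbb E|\Theta|^p\le C\,\mathbb E|\phi|^p_{\mathcal T^p}$.

On $(T,T+1]$, set $A=A_0$, $b=c=\nu=0$ and
$$
f(T+s)=-\Theta'(s)-\Delta\Theta(s).
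$$
Solve on $[0,T+1]$ with zero terminal value. Uniqueness holds on $[T,T+1]$, because we allowed a nontrivial initial $\sigma$-field. So on that interval the solution equals $(\Theta(\cdot-T),0)$. Its restriction to $[0,T]$ solves (1.1) and satisfies (1.3).

**Step 5: the remaining assertions.** In $\mathbb R^d$ or $\mathbb R^d_+$, the Dirichlet heat semigroup satisfies
$$
\int_0^1|\nabla^2e^{t\Delta}\phi|^p_{L^p}\,dt\le C|\nabla\phi|^p_{L^p}\qquad\text{for }\phi\in W_0^{1,p}.
$$
For $p<2$ this follows from $|\nabla^2e^{t\Delta}\phi|_{L^p}\le Ct^{-1/2}|\nabla\phi|_{L^p}$. For $p=2$ it follows from Plancherel's theorem. A time cutoff, the maps $\Phi$ and the functions $\zeta_j$ then give $W_0^{1,p}(D)\subset\mathcal T^p$.

For $p=2$, formula (3.2) holds in $D$, since $H^2\cap H_0^1\subset\operatorname{dom}(\Delta_D)$. It gives continuity in $H_0^1$ and, by the BDG inequality, the bound on $\mathbb E\sup_t|u|^2_{H^1}$. ∎

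**Remark.** In [6], the uniqueness class does not require $q$ to have zero trace. For $p=2$ and bounded $b,c,\nu$, uniqueness extends to that class. Indeed, for the difference of two solutions, Itô's formula gives $\mathbb E\int|q|^2dt\le2\mathbb E\int|ug|\,dt$ for almost every $x$. Hence $\|\rho^{-1/2}q\|_2^2\le2\|u/\rho\|_2\|g\|_2<\infty$, which forces the trace of $q$ to vanish.

## 7. Proof of Theorem 2

**(1)** Let $k(t)=t^{-1/2}/\log(2T/t)$. It lies in $L^2(0,T)$, but not in $L^p(0,\delta)$ for any $p>2$ and $\delta>0$. Let $\tau>0$ be the exit time of $\int_0^tk\,dW^1$ from $(-1,1)$, and put $y(t)=\int_0^{t\wedge\tau}k\,dW^1$. For $0\ne\psi\in C_c^\infty(D)$, set
$$
u=(T-t)y\psi,\qquad q^1=(T-t)k1_{\{t\le\tau\}}\psi,\qquad f=y\psi-(T-t)y\Delta\psi,
$$
with the other components of $q$ equal to zero.

Then $f$ is bounded and $(u,q)$ is the strong $L^2$ solution, but $q\notin\mathbb L^p$ for $p>2$. Since $D$ is bounded, a strong $L^p$ solution would be a strong $L^2$ solution. By uniqueness, none exists.

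**(2)** On the unit disc $\mathbb D$, define a holomorphic function $F$ by
$$
F(0)=0,\qquad F'(z)=1+\delta\sum_{n\ge1}2^{-n\alpha}z^{2^n},
$$
with $\delta>0$ so small that $|F'-1|\le1/2$. Since $1-\alpha=1/p$,
$$
|F''(z)|\le C(1-|z|)^{-1/p}.
$$
Thus $F'\in C^\alpha(\overline{\mathbb D})$, and $F''\in L^r(\mathbb D)$ for $r<p$. The map $F$ is bi-Lipschitz, and $D=F(\mathbb D)$ is a $C^{1,\alpha}$ domain.

On a circle with $2^{-n-1}\le1-|z|\le2^{-n}$, the function $F''$ has a Fourier coefficient of modulus at least $C^{-1}2^{n/p}$. Each such annulus therefore contributes at least a fixed positive amount to $\int|F''|^p$. Hence $F''\notin L^p(\mathbb D)$.

Let $\chi$ be smooth, equal to $0$ on $|z|\le1/4$ and to $1$ on $|z|\ge1/2$. Put $G=F^{-1}$ and $w=\chi(G)\log|G|$. Then $w$ is Lipschitz and vanishes on $\partial D$. It is smooth in $D$ and harmonic near $\partial D$, so $\Delta w$ is bounded. Near $\partial D$,
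$$
|\nabla^2w|=\sqrt2\,\big|G''/G-(G'/G)^2\big|,\qquad G''=-(F''/F'^3)\circ G.
$$
So $w\in W^{2,r}(D)$ for $r<p$, but $w\notin W^{2,p}(D)$.

Fix $r\in(1,p)$. The pair $u=(T-t)w$, $q=0$ is a strong $L^r$ solution with the bounded datum $f=w-(T-t)\Delta w$. Since $\alpha>1-1/r$, Theorem 1 shows that it is the only one. A strong $L^p$ solution would have to coincide with it, which is impossible. ∎
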